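\documentclass[3p, numbers]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\preceq}{\preccurlyeq}
\newcommand{\e}{\mathrm{e}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ksg}{\mathfrak{k}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Pord}{\mathscr{P}_{\V}(G)}
\newcommand{\Bord}{\mathscr{B}_{\V}(G)}
\newcommand{\Pa}{\mathbb{P}}
\newcommand{\Supp}{\mathbb{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\begin{frontmatter}
\title{Right pre-orders and prime subgroups, via actions on chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

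\begin{abstract}
Colacito and Marra proved that the spectrum of the lattice-ordered group freely generated in a variety by a partially ordered group is homeomorphic to a space of right pre-orders on that group. We give a short, self-contained proof of their theorem in its full generality, by exhibiting both spaces as the $T_0$-quotient of one and the same space.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{s:intro}

A \emph{right pre-order} on a group is a total, transitive relation that is preserved by right translations and does not hold of all pairs. One obtains such a relation whenever the group acts on a chain: pick a point that is moved, and compare elements of the group by where they send it. If the acting group is lattice ordered (an \emph{$\ell$-group}) and the action respects the lattice operations, the same point also yields a prime subgroup, namely its stabiliser. This paper is about the fact that, for an $\ell$-group freely generated by a group $G$, the stabiliser and the pre-order on $G$ carry the same information.

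The subject goes back to Weinberg~\cite{Weinberg} and Conrad~\cite{Conrad}, who built free $\ell$-groups out of orders and right orders. For a free group, McCleary~\cite[Lemma 16]{McCleary} matched the right orders with the minimal prime subgroups of the free $\ell$-group. Clay~\cite{Clay} related free $\ell$-groups to Sikora's topology~\cite{Sikora} on the set of one-sided orders. The general result is due to Colacito and Marra~\cite[Theorem 2.1]{CM}; see also~\cite{Thesis}. It applies to every partially ordered group and every variety of $\ell$-groups. They define a map in each direction, and check in turn that the maps are mutually inverse, that they preserve inclusion, that they preserve normality, and that they are open.

We replace these four verifications by one comparison. Let $X$ be the disjoint union of all the chains involved. Taking stabilisers maps $X$ onto the spectrum, and taking pre-orders maps $X$ onto the space of right pre-orders. The two maps induce the same topology on $X$, so the two spaces are both the $T_0$-quotient of $X$. Inclusion is preserved because it is the specialisation order on either side. Normality is preserved because on either side it means being constant along an orbit.

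The ingredients are familiar. The link between prime subgroups and actions is Holland's~\cite{Holland}. Evaluating an element of a free $\ell$-group at a point by maxima and minima comes from Conrad's construction, and is used to produce open sets in~\cite{Clay} and~\cite{CM}. That inclusion of pre-orders can be read off the topology is noted in~\cite[Corollary 2.1]{CM}, as a consequence of the theorem, and directly by Decaup and Rond~\cite{DR}. What we contribute is the argument through $X$.

Section~\ref{s:main} fixes notation and states the result, Theorem~\ref{t:main}. In Section~\ref{s:actions} we construct $X$ and its two maps, proving along the way the classical facts we need. In Section~\ref{s:homeo} we compare the two topologies and deduce the theorem.

\section{Main construction and result}\label{s:main}

Fix a partially ordered group $G$, with identity $\e$ and positive cone $G^+$, and a variety $\V$ of $\ell$-groups. Let $F=F_{\V}(G)$ be the $\ell$-group free over $G$ in $\V$, and $\eta\colon G\to F$ the universal map. Thus $F\in\V$, and every order-preserving homomorphism from $G$ to a member of $\V$ factors through $\eta$ by a unique $\ell$-homomorphism. We do not assume that $\eta$ is injective. The order automorphisms of a chain $\Omega$, written on the right and ordered pointwise, form an $\ell$-group $\Aut\Omega$.

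Right pre-orders on $G$ are required to extend the partial order of $G$. We identify a right pre-order $\preceq$ with its \emph{cone} $C=\{\,a\mid \e\preceq a\,\}$, from which it is recovered by: $a\preceq b$ if, and only if, $ba^{-1}\in C$. The cones are the submonoids $C\neq G$ with $G^+\subseteq C$ and $C\cup C^{-1}=G$, and $\preceq$ is also left invariant exactly when $C$ is \emph{normal}, i.e., closed under conjugation. Identifying $a$ and $b$ whenever $a\preceq b\preceq a$ turns $G$ into a chain $\Omega_C$ of classes $[a]$. The rule $[b]\rho_C(a)=[ba]$ defines an order-preserving homomorphism $\rho_C\colon G\to\Aut\Omega_C$, whose image generates an $\ell$-subgroup $H_C$. Set
\[
\Pord\coloneqq\{\,C\mid C\text{ is a cone and }H_C\in\V\,\},\qquad
\Bord\coloneqq\{\,C\in\Pord\mid C\text{ is normal}\,\}.
\]
The topology of $\Pord$ is generated by the sets
\[
\Pa(a)\coloneqq\{\,C\mid a\in C\text{ and }a^{-1}\notin C\,\}=\{\,C\mid a^{-1}\notin C\,\},\qquad a\in G.
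\]

If $\ksg$ is a convex $\ell$-subgroup of an $\ell$-group $H$, the set $H/\ksg$ of right cosets is partially ordered by declaring $\ksg x\leq\ksg y$ when $x\leq ty$ for some $t\in\ksg$. One calls $\ksg$ a \emph{prime subgroup} if $\ksg\neq H$ and $H/\ksg$ is a chain. Let $\Spec F$ be the set of prime subgroups of $F$, and $\Spec^*F$ the subset of normal ones. The open sets of $\Spec F$ are the sets $\{\,\p\mid A\not\subseteq\p\,\}$ with $A\subseteq F$. Its topology is therefore generated by the sets
\[
\Supp(x)\coloneqq\{\,\p\mid x\notin\p\,\},\qquad x\in F.
\]
Both $\Bord$ and $\Spec^*F$ carry the subspace topology.

For $C\in\Pord$, let $h_C\colon F\to H_C$ be the $\ell$-homomorphism with $h_C\circ\eta=\rho_C$. For such a $C$, and for $\p\in\Spec F$, put
\[
\kappa(C)\coloneqq\{\,x\in F\mid [\e]h_C(x)=[\e]\,\},\qquad
\pi(\p)\coloneqq\{\,a\in G\mid \p\leq\p\eta(a)\,\}.
\]

\begin{theorem}[Colacito and Marra]\label{t:main}
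For any $G$ and $\V$ as above, $\kappa$ is a homeomorphism of $\Pord$ onto $\Spec F$, with inverse $\pi$. Both maps preserve inclusion, and they restrict to homeomorphisms between $\Bord$ and $\Spec^*F$.
\end{theorem}

\section{Actions}\label{s:actions}

An \emph{action} of an $\ell$-group $H$ on a chain $\Omega$ is an $\ell$-homomorphism $H\to\Aut\Omega$. In other words, it is a right action by order automorphisms such that
\begin{equation}\label{eq:maxmin}
\omega(x\vee y)=\max\{\omega x,\omega y\},\qquad \omega(x\wedge y)=\min\{\omega x,\omega y\}
\end{equation}
for all $\omega\in\Omega$ and $x,y\in H$. The next two statements are standard (see~\cite{Holland} and~\cite{Conrad}); we include their proofs so that nothing is left to citation.

\begin{proposition}\label{p:holland}
For any $\ell$-group $H$, the following hold.
\begin{enumerate}
\item[{\rm(1)}] If $\p$ is a prime subgroup, right multiplication is an action of $H$ on the chain $H/\p$.
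\item[{\rm(2)}] In any action of $H$, the stabiliser of a point $\omega$ is either $H$ or a prime subgroup.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Right multiplications are order automorphisms of $H/\p$, and $x\mapsto\p x$ is monotone. If $\p x\leq\p y$, say $x\leq ty$ with $t\in\p$, then $x\vee y\leq(t\vee\e)y$ and $x\leq(t\vee\e)(x\wedge y)$. So $\p(x\vee y)=\p y$ and $\p(x\wedge y)=\p x$. This is \eqref{eq:maxmin} at the point $\p$. Replacing $x,y$ by $zx,zy$ gives it at the point $\p z$.

(2) The stabiliser $\ksg$ is a convex $\ell$-subgroup by \eqref{eq:maxmin}. Given $x,y\in H$, we may assume $\omega x\leq\omega y$. Then $t\coloneqq xy^{-1}\vee\e$ fixes $\omega$, and $x\leq ty$. Hence $\ksg x\leq\ksg y$, and $H/\ksg$ is a chain.
\end{proof}

\begin{lemma}\label{l:gen}
The only sublattice of $F$ that contains $\eta[G]$ is $F$.
\end{lemma}

\begin{proof}
Let $L$ be the sublattice generated by the subgroup $\eta[G]$. Inversion reverses the order and translations preserve it, so $L^{-1}=L$ and $\eta(a)L=L$ for $a\in G$. For $y\in L$ we thus have $\eta[G]y\subseteq L$, whence $Ly\subseteq L$. So $L$ is an $\ell$-subgroup, and $L\in\V$. By freeness there is an $\ell$-homomorphism $r\colon F\to L\subseteq F$ with $r\circ\eta=\eta$, and by uniqueness $r$ is the identity of $F$.
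\end{proof}

Now let
\[
X\coloneqq\coprod_{\p\in\Spec F}F/\p\ \ \sqcup\coprod_{C\in\Pord}\Omega_C .
\]
The $\ell$-group $F$ acts on each of these chains: on $F/\p$ by right multiplication, and on $\Omega_C$ through $h_C$. Each chain is a single orbit, and has at least two points because $\p\neq F$ and $C\neq G$. We let $G$ act through $\eta$, writing $\omega a$ for $\omega\eta(a)$. To each $\omega\in X$ we attach its stabiliser and its cone,
\[
\sigma(\omega)\coloneqq\{\,x\in F\mid\omega x=\omega\,\},\qquad
\gamma(\omega)\coloneqq\{\,a\in G\mid\omega\leq\omega a\,\}.
\]
At the points $\p\in F/\p$ and $[\e]\in\Omega_C$, the definitions read
\begin{equation}\label{eq:base}
\gamma(\p)=\pi(\p),\quad \sigma(\p)=\p,\qquad\text{and}\qquad
\gamma([\e])=C,\quad\sigma([\e])=\kappa(C).
\end{equation}

\begin{lemma}\label{l:onto}
For any $\omega\in X$, the orbits $\omega G$ and $\omega F$ coincide. Further, $\sigma[X]=\Spec F$ and $\gamma[X]=\Pord$.
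\end{lemma}

\begin{proof}
By \eqref{eq:maxmin}, the elements $x\in F$ with $\omega x\in\omega G$ form a sublattice containing $\eta[G]$. So $\omega G=\omega F$ by Lemma~\ref{l:gen}; this is the chain $\Omega$ in which $\omega$ lies.

In view of \eqref{eq:base}, it remains to show $\sigma(\omega)\in\Spec F$ and $\gamma(\omega)\in\Pord$. The former is Proposition~\ref{p:holland}.(2). For the latter, pull back the order of $\Omega$ along the surjection $a\mapsto\omega a$. The result is a right pre-order on $G$ with cone $C=\gamma(\omega)$, and $[a]\mapsto\omega a$ is an order isomorphism $\Omega_C\to\Omega$ that turns each $\rho_C(b)$ into the action of $\eta(b)$. Hence $H_C$ is isomorphic to the image of $F$ in $\Aut\Omega$, which lies in $\V$.
\end{proof}

\section{Homeomorphism}\label{s:homeo}

\begin{lemma}\label{l:top}
The maps $\sigma\colon X\to\Spec F$ and $\gamma\colon X\to\Pord$ induce the same topology on $X$.
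\end{lemma}

\begin{proof}
For $x\in F$, set $U(x)\coloneqq\{\,\omega\in X\mid\omega<\omega x\,\}$. We show that both topologies are generated by the sets $U(x)$. For $\sigma$, this follows from
\[
\sigma^{-1}[\Supp(x)]=U(x)\cup U(x^{-1}),\qquad U(x)=\sigma^{-1}[\Supp(x\vee\e)].
\]
For $\gamma$, we have $\gamma^{-1}[\Pa(a)]=U(\eta(a))$, while \eqref{eq:maxmin} gives
\[
U(x\vee y)=U(x)\cup U(y),\qquad U(x\wedge y)=U(x)\cap U(y).
\]
So the elements $x$ such that $U(x)$ is open in the topology induced by $\gamma$ form a sublattice containing $\eta[G]$. By Lemma~\ref{l:gen}, this sublattice is $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Give $X$ the topology of Lemma~\ref{l:top}. The sets $\{\,\omega\mid x\notin\sigma(\omega)\,\}$, for $x\in F$, form a subbase, and so do the sets $\{\,\omega\mid a^{-1}\notin\gamma(\omega)\,\}$, for $a\in G$. Hence, for $\omega,\omega'\in X$,
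\[
\gamma(\omega)\subseteq\gamma(\omega')
\iff\text{every open set containing $\omega'$ contains $\omega$}
\iff\sigma(\omega)\subseteq\sigma(\omega').
\]
As $\gamma$ and $\sigma$ are onto (Lemma~\ref{l:onto}), the rule $\gamma(\omega)\mapsto\sigma(\omega)$ is a well-defined order isomorphism $\Pord\to\Spec F$. By \eqref{eq:base}, it is $\kappa$, and its inverse is $\pi$. If $W\subseteq\Pord$ is open, then $\gamma^{-1}[W]=\sigma^{-1}[W']$ for some open $W'\subseteq\Spec F$, and $\kappa[W]=\sigma[\gamma^{-1}[W]]=W'$. Thus $\kappa$ is open and, symmetrically, so is $\pi$.

Finally, $\gamma(\omega a)=a^{-1}\gamma(\omega)a$ and $\sigma(\omega x)=x^{-1}\sigma(\omega)x$. So $\gamma(\omega)$ is normal if, and only if, $\gamma$ is constant on $\omega G$; and $\sigma(\omega)$ is normal if, and only if, $\sigma$ is constant on $\omega F$. These conditions are equivalent, because $\omega G=\omega F$ and $\sigma=\kappa\circ\gamma$ with $\kappa$ injective. Therefore $\kappa[\Bord]=\Spec^*F$.
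\end{proof}

\begin{remark}[Comparison with the original proof]
Our Lemmas~\ref{l:gen} and~\ref{l:onto} correspond to Lemmas 3.1 and 3.2 of~\cite{CM}. The present section takes the place of the rest of their proof, which comprises:
\begin{itemize}
\item the computation of $\pi\circ\kappa$ and $\kappa\circ\pi$ (Lemma 3.3);
\item a normal form for positive elements, and the monotonicity of the two maps (Proposition 3.1, Lemma 3.4, Theorem 3.1);
\item the study of $H_C$ for normal $C$ (Lemma 3.5, Theorem 3.2);
\item the openness of the two maps, via principal convex $\ell$-subgroups (Propositions 4.1--4.3, Theorem 4.1).
\end{itemize}
Of these steps, only the last has a counterpart here, in Lemma~\ref{l:top}. That lemma uses neither normal forms nor principal convex $\ell$-subgroups.
\end{remark}

\end{document}
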